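\documentclass[twocolumn,showpacs,pre,aps]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{Stochastic Wave Functions of Open Quantum Systems:\\
True Probabilities and the Least Growth of the Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A general quantum environment is shown to be exactly equivalent to a
pair of c-number noises which have a true probability law, carry no
weights and do not depend on the open system. The price is growth of
the mean square norm of the stochastic wave function. For stationary
environments with decaying correlations the least possible rate of
this growth is found. It is attained at any coupling strength if the
environment is Gaussian, and approached at weak coupling, uniformly
in time, if it is non-Gaussian with summable cumulants. The
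environment can entangle two rows of qubits at the same rate, so that
neither weights nor noises fitted to the system can lower it there.
The example of a thermal bath with one coupling operator gives the
rate in closed form.
\end{abstract}

\pacs{02.50.-r, 03.65.Yz, 03.67.Mn, 05.40.-a}

\maketitle

{\bf I.} An open quantum system would be as easy to handle as a
closed one if its environment could be replaced by a random field.
Kuzovlev \cite{k05} obtained such a replacement for an arbitrary
environment: a Schr\"odinger equation with a noise $\xi=x+i\hbar y/2$
whose moments are set by the environment alone. These moments satisfy
$\langle yy\rangle=0$ and $\langle xy\rangle\neq0$, which is
impossible for real random variables. The average in \cite{k05} is
therefore a formal one. One would like to know whether it can be made
a true expectation, and how large the wave functions must then be.

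For Gaussian baths a true expectation is obtained with two complex
noises \cite{sg,til} (see \cite{rev} for a review). The samples then
grow exponentially. This growth has been reduced by minimizing the
power of selected components of a Gaussian noise, with the gain
measured numerically \cite{imai,ss,matos}. For non-Gaussian baths
there are schemes which propagate a stochastic state of the bath
itself \cite{shao,breuer,hc}, and, for finite baths, a complex-valued
measure on pairs of paths \cite{lon}. To our knowledge, the least
possible rate of growth has not been determined in either case.

Below we construct a probability law for a general bath (statement A).
Our main result is the least rate among all noises, Gaussian or not
(statement B). We also identify it with a rate at which the bath
creates entanglement (statement C).

{\bf II.} We put $\hbar=1$ and make three assumptions.
{\bf(i)} The system ``D'' and the bath ``B'' have the Hamiltonian
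$H_d(t)+H_b+\sum_{j=1}^mB_jD_j$. In the interaction picture, used
throughout, the Hermitian operators $D_j(t)$ are uniformly bounded
and piecewise strongly continuous. We write
\begin{equation}
\lambda(t)^2=\Big\|\sum_jD_j(t)^2\Big\|,\qquad
A=\int_0^t\lambda(t')^2dt',
\end{equation}
and $\lambda=\sup_t\lambda(t)$.
{\bf(ii)} The initial state is
$|\psi\rangle\langle\psi|\otimes\rho_b$ with $\|\psi\|=1$. Mixed
states of ``D'' follow by linearity.
{\bf(iii)} There is $\beta>0$ such that
$\Tr\rho_bO^\dagger O\le\beta^{2n}n!$ for every product $O$ of $n$
operators $B_j(t)$. This covers bounded $B_j$ and stationary Gaussian
baths. The joint evolution is then given by a convergent Dyson series.

The bath enters the series for the reduced density matrix $\rho_D(t)$
only through the moments
\begin{equation}
M_n=\Tr\rho_b\,\overline{\mathcal T}
\Big[\prod_{\sigma_k=-}B_{j_k}(t_k)\Big]
\mathcal T\Big[\prod_{\sigma_k=+}B_{j_k}(t_k)\Big].
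\end{equation}
They are symmetric functions of $n$ points $x_k=(t_k,j_k,\sigma_k)$,
where $\sigma_k=\pm$. The symbols $\mathcal T$ and
$\overline{\mathcal T}$ mean chronological and anti-chronological
order. By (iii), $|M_n|\le\beta^n\sqrt{n!}$.

By a {\it noise} we mean a pair $\xi_j(t),\eta_j(t)$ of complex random
functions on an ordinary probability space, with expectation $\E$.
Let $\Psi_\xi$ solve
\begin{equation}
i\,\frac{d\Psi_\xi}{dt}=\sum_j\xi_j(t)D_j(t)\Psi_\xi,\qquad
\Psi_\xi(0)=\psi, \label{sse}
\end{equation}
and let $\Psi_\eta$ solve the same equation with $\eta$. A pulse
$z\delta(t-t')$ in $\xi_j$ is allowed and acts as
$\exp[-izD_j(t')]$. A Gaussian part with bounded spectrum is also
allowed, as a limit of smoothed ones (see IV). Denote by $\Psi^{(n)}$
the term of order $n$ in the Dyson series of (\ref{sse}). We call the
noise {\it exact} for a given system if both series obey
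\begin{equation}
\sum_n\big(\E\|\Psi^{(n)}\|^2\big)^{1/2}<\infty \label{conv}
\end{equation}
and
\begin{equation}
\rho_D(t)=\E\,|\Psi_\xi(t)\rangle\langle\Psi_\eta(t)|. \label{rep}
\end{equation}
The trace of (\ref{rep}), $\E\langle\Psi_\eta|\Psi_\xi\rangle=1$,
takes the place of the unitarity on average of \cite{k05}.

Put $Z(t,j,+)=\xi_j(t)$ and $Z(t,j,-)=\eta_j^*(t)$. Comparison of the
Dyson series term by term shows that (\ref{rep}) follows from
(\ref{conv}) and
\begin{equation}
\E\,Z(x_1)\cdots Z(x_n)=M_n(x_1,\dots,x_n),\quad n\ge1. \label{mom}
\end{equation}

{\bf(A)} {\it For any bath obeying (iii) and any $t_*$ there is a
noise, made of finitely many pulses, which is exact on $[0,t_*]$ for
all systems. If $\|B_j\|\le\beta$, every realization obeys}
\begin{equation}
\|\Psi_\xi\|,\ \|\Psi_\eta\|\le\exp(8e\,m\beta\lambda t_*).
\label{sure}
\end{equation}

To prove this we encode the moments in correlations of phases. This
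is in the spirit of positive representations of complex weights
\cite{sal,wein} and of higher-order noises \cite{plim}. Let the angles
$\theta_1,\dots,\theta_n$ have the density
$1+\mathrm{Re}(c^*e^{i\sum\theta_k})$, $|c|\le1$, with respect to the
uniform law. For integers $l_k\ge0$, not all zero,
\begin{equation}
\E\,e^{i\sum l_k\theta_k}=
\begin{cases}c/2,& l_1=\dots=l_n=1,\\ 0,&\text{otherwise.}\end{cases}
\label{ph}
\end{equation}

The points $x$ with $0\le t\le t_*$ fill the volume $V=2mt_*$. Put
$\mu_n=\beta^n\sqrt{n!}$, or $\mu_n=\beta^n$ in the bounded case.
Draw $n\ge1$ with probability $2^{-n}$, then $n$ independent uniform
points $x_k$, then the angles with $c=M_n(x_1,\dots,x_n)/\mu_n$. Set
\begin{equation}
Z=z_n\sum_{k=1}^ne^{i\theta_k}\delta_{x_k},\qquad
z_n=V\Big(\frac{2^{n+1}\mu_n}{n!}\Big)^{1/n}.
\end{equation}
By (\ref{ph}), the $n$th moment of $Z$ comes only from realizations
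with $n$ pulses, each pulse being used once. It equals
$2^{-n}z_n^n\,n!\,V^{-n}M_n/(2\mu_n)=M_n$, which is (\ref{mom}).

The total strength of the pulses is $L=nz_n\le4eV\mu_n^{1/n}$, and
\[
\|\Psi^{(l)}\|\le(\lambda L)^l/l!\le2^{-l}e^{2\lambda L}.
\]
Since $L\le4eV\beta\sqrt n$, all exponential moments of $L$ are finite
and (\ref{conv}) holds. In the bounded case $L\le4eV\beta$, which
gives (\ref{sure}).

{\bf III.} The exponent in (\ref{sure}) is of first order in the
coupling. For general baths this cannot be avoided (see the end of
VI). It becomes of second order, like the relaxation rates, under two
more assumptions.

{\bf(iv)} The bath is stationary, $\Tr\rho_bB_j=0$, and the matrix
$K_{jk}(\tau)=\Tr\rho_bB_j(\tau)B_k(0)$ is continuous and absolutely
integrable.

{\bf(v)} The cumulants $\kappa_n$ of the moments $M_n$ are summable.
That is, $\sum_{n\ge3}k_nr^n<\infty$ for some $r>0$, where
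\begin{equation}
k_n=\frac1{n!}\sum_{j_1\sigma_1\dots j_n\sigma_n}
\int|\kappa_n|\,dt_2\cdots dt_n\Big|_{t_1=0}.
\end{equation}

For a Gaussian bath all these $k_n$ vanish. A non-Gaussian example is
the charge $B=c^\dagger c-\langle c^\dagger c\rangle$ of one orbital
in an ideal Fermi gas, provided that
$h(\tau)=\max\{|\langle c^\dagger(\tau)c\rangle|,
|\langle c(\tau)c^\dagger\rangle|\}$ is integrable. There $\kappa_n$
is a sum of $(n-1)!$ loops and $h\le1$, so that
$k_n\le2^n(\int h\,d\tau)^{n-1}/n$.

Let $F(\tau)$ be the chronological correlator, equal to $K(\tau)$ for
$\tau>0$ and to $K^*(\tau)$ for $\tau<0$. The star conjugates each
entry. Let $S(\omega)$ and $\Phi(\omega)$ be the transforms of $K$ and
$F$ under $\int d\tau\,e^{i\omega\tau}$. Define the Hermitian matrix
\begin{equation}
Q(\omega)=\begin{pmatrix}S(\omega)&\Phi(\omega)^\dagger\\
\Phi(\omega)&S(-\omega)^{\top}\end{pmatrix}.
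\end{equation}
If the noise of \cite{k05} were a true random process, $Q$ would be
the spectral matrix of $(\xi,\xi^*)$, hence non-negative. We measure
its negativity on columns $w=(a,b)$, $a,b\in\mathbb C^m$, by
\begin{equation}
\begin{split}
g(\omega)&=2\max_{|a|+|b|=1}\big[-w^\dagger Q(\omega)w\big],\\
\gamma_*&=\max_\omega g(\omega).
\end{split}\label{gam}
\end{equation}
Since $\mathrm{Re}\,F=\mathrm{Re}\,K$, the form vanishes at $b=-a$.
Together with $S\ge0$ this gives $0\le g\le\|\Phi\|$. The function $g$
is continuous and tends to zero at infinity, so the maximum exists. It
is also even, because $Q(-\omega)$ is $Q(\omega)^\top$ with the two
blocks of indices interchanged.

{\bf(B)} {\it Assume (i)--(v) and let $0<\lambda_0<e^{-4}r$. There is
a stationary noise which is exact at all times for all systems with
$\lambda\le\lambda_0$, and for which}
\begin{equation}
\E\|\Psi_\xi(t)\|^2,\ \ \E\|\Psi_\eta(t)\|^2\ \le\ e^{\gamma A}
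\label{main}
\end{equation}
{\it with $\gamma=\gamma_*+\Delta$, where}
\begin{equation}
\Delta=4\sum_{n\ge3}n^2e^{2n}k_n\lambda_0^{n-2}=O(\lambda_0).
\label{del}
\end{equation}
{\it For a Gaussian bath a single noise serves all $\lambda$, with
$\gamma=\gamma_*$. Conversely, if any noise is exact and obeys
(\ref{main}) at all times for all systems with $\lambda$ below some
positive number, then $\gamma\ge\gamma_*$.}

The bound involves neither the dimension of ``D'' nor its Hamiltonian.
It also controls higher moments. Indeed, $\Psi_\xi\otimes\Psi_\xi$
solves (\ref{sse}) for two copies of ``D'', whose $\lambda(t)$ is at
most twice as large. Hence for $2\lambda\le\lambda_0$
\begin{equation}
\E\|\Psi_\xi\|^4,\ \ \E\|\Psi_\eta\|^4\ \le\ e^{4\gamma A}.
\label{four}
\end{equation}
In particular, $n$ independent samples of (\ref{rep}) give $\rho_D$
with mean square Hilbert--Schmidt error at most $e^{4\gamma A}/n$.

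We prove (\ref{main}) in IV and V, and the converse in VI.

{\bf IV.} We begin with the Gaussian part of the noise. Put
$p=g(\omega)/2$ and
\[
N_C=\begin{pmatrix}p&C^\dagger\\ C&p\end{pmatrix}.
\]
{\it At each $\omega$ there is an $m\times m$ matrix $C$ such that}
\begin{equation}
\|C\|\le p,\qquad Q+N_C\ge0. \label{C}
\end{equation}

By the minimax theorem it is enough to show that
$\max_{\|C\|\le p}\Tr Y(Q+N_C)\ge0$ for every matrix $Y\ge0$ of unit
trace. This maximum is
\begin{equation}
\Tr YQ+p\,\Tr Y+2p\,\|Y_{12}\|_1, \label{dual}
\end{equation}
where $Y_{12}$ is the off-diagonal block and $\|\cdot\|_1$ is the
trace norm. Write $Y=RR^\dagger$, and let $R_1,R_2$ be the upper and
lower halves of $R$. With $P_i=R_i^\dagger R_i$ we have
$\|Y_{12}\|_1=\|P_1^{1/2}P_2^{1/2}\|_1$.

The Fuchs--Caves theorem \cite{fc} says that for any $P_1,P_2\ge0$
there are vectors $e_l$ with $\sum e_le_l^\dagger=1$ and
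\[
\|P_1^{1/2}P_2^{1/2}\|_1=
\sum_l(e_l^\dagger P_1e_l)^{1/2}(e_l^\dagger P_2e_l)^{1/2}.
\]
Put $w_l=Re_l=(a_l,b_l)$. Then $Y=\sum w_lw_l^\dagger$ and
$\|Y_{12}\|_1=\sum|a_l||b_l|$. So (\ref{dual}) equals
\[
\sum_l\big[w_l^\dagger Qw_l+p\,(|a_l|+|b_l|)^2\big],
\]
and each term is non-negative by (\ref{gam}). This proves (\ref{C}).

For $\omega>0$ take the solution of (\ref{C}) with the least
Hilbert--Schmidt norm, which is a measurable choice, and put
$C(-\omega)=C(\omega)^\top$. The matrices $Q+N_C$ and $N_{-C}$ are
bounded and non-negative, and have the same symmetry under
$\omega\to-\omega$ as $Q$. They are therefore the spectral matrices of
$(u,u^*)$ and $(v,v^*)$ for two independent centered stationary
Gaussian processes $u$ and $v$. Here the left blocks of such a matrix
are the transforms of $\E u_j^*(\tau)u_k(0)$ and
$\E u_j(\tau)u_k(0)$. Set
\begin{equation}
\xi=u+v,\qquad\eta=u-v. \label{uv}
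\end{equation}
Then
\begin{equation}
\begin{split}
\E\,\xi_j(\tau)\xi_k(0)&=\E\,\eta_j(\tau)\eta_k(0)=F_{jk}(\tau),\\
\E\,\eta_j^*(\tau)\xi_k(0)&=K_{jk}(\tau),
\end{split}\label{two}
\end{equation}
which is (\ref{mom}) for $n=2$. The remaining covariances that we need
are, as operators on square integrable functions,
\begin{equation}
\E\,\xi^*\xi=\E\,\eta^*\eta=K+G,\qquad0\le G\le\gamma_*, \label{G}
\end{equation}
where $G$ multiplies Fourier components by $g(\omega)$.

If $\Phi$ is integrable, $u$ and $v$ have finite variance. In general,
convolve them with a narrow Gaussian kernel, and consider the mean
scalar product of two terms $\Psi^{(n)}$ computed with two kernel
widths. By Wick's theorem it is $1/n!^2$ times a sum of $(2n-1)!!$
pairings. Contractions inside one factor are smoothed versions of $F$
or $F^*$, which are uniformly bounded and converge almost everywhere.
Contractions between the factors are smoothed versions of $K+G$, which
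are uniformly bounded operators and converge strongly. So every
pairing converges as the widths vanish, and is bounded by $c_1^{2n}$
with $c_1$ depending only on $\lambda$, $t$ and the bath. Thus
$\Psi^{(n)}$ has a mean square limit, Wick's rule holds for it, and
\begin{equation}
\E\|\Psi^{(n)}\|^2\le(2c_1^2)^n/n!. \label{term}
\end{equation}
This gives (\ref{conv}). For a Gaussian bath, (\ref{two}) and Wick's
rule give (\ref{mom}), so the noise (\ref{uv}) is exact for all
$\lambda$.

We prove (\ref{main}) in a stronger form, needed in V. Let $\Psi^O$
solve (\ref{sse}) with the noise (\ref{uv}), but with fixed bounded
operators $O_1,\dots,O_l$ applied at fixed times. The estimate
(\ref{term}) then acquires the factor $\prod\|O_i\|^2$. We claim that
\begin{equation}
\E\|\Psi^O\|^2\le e^{\gamma_*A}\prod_i\|O_i\|^2. \label{ins}
\end{equation}

Let $\hat B_j(t)$ be a free Bose field whose correlator in the Fock
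vacuum $|\mathrm{vac}\rangle$ is $K$. It exists because $K$ is
positive definite. The Wick expansion of $\E\|\Psi^O\|^2$ converges
absolutely, by the same count of pairings. It has contractions $F$ in
the ket, $F^*$ in the bra, and $K+G$ between them. Collect the terms
with exactly $n$ contractions $G$. Their other contractions are those
of $\hat B$ in the vacuum. Hence
\begin{equation}
\E\|\Psi^O\|^2=\sum_{n\ge0}\frac1{n!}\,
\big(\varphi_n,\,G^{\otimes n}\varphi_n\big), \label{fock}
\end{equation}
where $\varphi_n$ is the following vector-valued function of the
indices $j_k$ and the times $t_k\in[0,t]$:
\[
\mathcal T\Big[\prod_iO_i\prod_{k=1}^nD_{j_k}(t_k)\,
e^{-i\int_0^t\sum_j\hat B_jD_jdt'}\Big]
\psi\otimes|\mathrm{vac}\rangle .
\]
Between the insertions this evolution is {\it unitary}. Also
$\sum_j\|D_j(t)\phi\|^2\le\lambda(t)^2\|\phi\|^2$ for any vector
$\phi$. Summing over the $j_k$, from the latest time to the earliest,
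and integrating, we get $\|\varphi_n\|^2\le A^n\prod\|O_i\|^2$. With
(\ref{G}) and (\ref{fock}) this proves (\ref{ins}). The same argument
applies to $\eta$, so (\ref{main}) holds for Gaussian baths.

{\bf V.} The higher cumulants are supplied by shot noise. Independently
of $u$ and $v$, take a Poisson process of clusters
$(x_1,\dots,x_n)$, $n\ge3$, with the intensity
\begin{equation}
d\nu=\frac{2\lambda_0^n}{n!}\,|\kappa_n|\,dx_1\cdots dx_n .
\end{equation}
Give each cluster its own angles as in (\ref{ph}), with
$c=\kappa_n/|\kappa_n|$. Each cluster adds to $Z$ the pulses
\begin{equation}
\lambda_0^{-1}\sum_{k=1}^ne^{i\theta_k}\delta_{x_k}. \label{cl}
\end{equation}
For any function $f\ge0$ the clusters of size $n$ obey
\begin{equation}
\int\sum_{k=1}^nf(t_k)\,d\nu=2nk_n\lambda_0^n\int f(t')\,dt'.
\label{camp}
\end{equation}
We shall also use Campbell's formula
$\E\prod(1+J)=\exp\int J\,d\nu$, in which $J$ is an integrable
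function of a cluster and the product runs over all clusters.

Let $\mathcal N$ be the number of pulses in $[0,t]$. These two
formulas give
\[
\E\,e^{4\mathcal N}\le
\exp\Big(2t\sum_nnk_n\lambda_0^ne^{4n}\Big)<\infty .
\]
Let $\lambda\le\lambda_0$ and fix the pulses. By (\ref{term}) with
insertions, the Dyson term with $n$ Gaussian factors and $l$ pulse
factors has root mean square norm at most
$[(2c_1^2)^n/n!]^{1/2}\mathcal N^l/l!$. Since
$\mathcal N^l/l!\le2^{-l}e^{2\mathcal N}$, condition (\ref{conv})
follows.

The $l$th cumulant of a Poisson sum is the $\nu$-integral of the $l$th
moment of one summand. By (\ref{ph}), only clusters of size $l$
contribute to it, and they give
\[
\frac{2\lambda_0^l}{l!}\,|\kappa_l|\cdot\lambda_0^{-l}\,l!\cdot
\frac{\kappa_l}{2|\kappa_l|}=\kappa_l .
\]
The first two cumulants receive nothing from the clusters and are
already correct by (\ref{two}). So (\ref{mom}) holds and the noise is
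exact.

To estimate $\E\|\Psi_\xi\|^2$, fix the positions of the clusters.
Expand the exponential of each pulse, both in the ket and in the bra.
The term with the powers $l_k$ in the ket and $l_k'$ in the bra
carries the phase $\prod e^{i(l_k-l_k')\theta_k}$. By (\ref{ins}) and
the Cauchy--Schwarz inequality, its average over $u$ and $v$ is in
modulus at most
\[
e^{\gamma_*A}\prod_k
\frac{[\lambda(t_k)/\lambda_0]^{\,l_k+l_k'}}{l_k!\,l_k'!}.
\]
The sum of these products over the powers in one cluster is $e^y$.
Here $y=2\sum\lambda(t_k)/\lambda_0$, and the sum is over the points
of the cluster with $\sigma_k=+$ and $0\le t_k\le t$.

The terms of total degree one in this cluster contribute $y$ to $e^y$.
They vanish on averaging over its angles, because each single angle is
uniformly distributed. Therefore
\begin{equation}
\begin{split}
\E\|\Psi_\xi\|^2&\le e^{\gamma_*A}\,\E\prod(e^y-y)\\
&=\exp\Big[\gamma_*A+\int(e^y-1-y)\,d\nu\Big].
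\end{split}
\end{equation}
For a cluster of size $n$ we have $y\le2n$ and
\[
e^y-1-y\le\tfrac12y^2e^y\le
2ne^{2n}\lambda_0^{-2}\sum\lambda(t_k)^2 .
\]
By (\ref{camp}) the integral is at most $A\Delta$, with $\Delta$ from
(\ref{del}). The same holds for $\eta$, and (\ref{main}) is proved.

{\bf VI.} The lower bounds come from entanglement. Let ``D'' consist
of two parts which do not interact directly, so that
$D_j=D_j'\otimes1+1\otimes D_j''$, and let $\psi$ be a product. Under
any c-number noise the solution of (\ref{sse}) remains a product,
whereas a common bath can entangle the parts \cite{braun,bfp}.

Consider more generally any representation
\begin{equation}
\rho_D=\E\,\zeta\,|\Psi\rangle\langle\Psi'| \label{prod}
\end{equation}
with random product vectors $\Psi,\Psi'$ and a random complex weight
$\zeta$. Let ``pt'' denote transposition of the second part. For
product vectors it preserves the trace norm of
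$|\Psi\rangle\langle\Psi'|$. Hence
\begin{equation}
\|\rho_D^{\pt}\|_1\le\mathcal C\equiv
\E\,|\zeta|\,\|\Psi\|\,\|\Psi'\|. \label{neg}
\end{equation}
The logarithm of the left side is the logarithmic negativity
\cite{vw}. Similar bounds on a sampling cost are used for cutting
quantum circuits \cite{jzw}.

{\bf(C)} {\it Assume (i)--(v), $\gamma_*>0$, and let $\alpha>0$. There
are systems made of two rows of $N$ qubits, with
$\langle\psi|\sum_jD_j(t')^2|\psi\rangle=\varepsilon^2$ throughout a
time $t\propto N$, that have the following property. If $N\to\infty$
at any fixed $\Theta=\varepsilon^2t$, then all representations
(\ref{prod}) obey}
\begin{equation}
\liminf\ln\mathcal C\ge\liminf\ln\|\rho_D^{\pt}\|_1
\ge(\gamma_*-\alpha)\Theta, \label{low}
\end{equation}
{\it while the noise constructed in IV and V gives}
\begin{equation}
\limsup\ln\mathcal C\le(\gamma_*+\Delta)\Theta. \label{up}
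\end{equation}
The coupling vanishes in this limit, so $\Delta$ may be taken as small
as we wish.

We start with one pair of qubits, as in the extraction of entanglement
from a field \cite{rez}. This will also prove the converse in (B).
That converse is trivial if $\gamma_*=0$, since
$1=\E\langle\Psi_\eta|\Psi_\xi\rangle\le e^{\gamma A}$. So let
$\gamma_*>0$, and let $\omega$ and $w=(a,b)$ attain the maxima in
(\ref{gam}). Both $a$ and $b$ are nonzero, because $S\ge0$.

Prepare the pair in $|00\rangle$. For $0<t<\ell$ put
\begin{equation}
\begin{split}
D_j'&=\varepsilon f_j(t)|1\rangle\langle0|+\text{h.c.},\quad
f=a\,e^{-i\omega t}/\sqrt{|a|},\\
D_j''&=\varepsilon\tilde f_j(t)|1\rangle\langle0|+\text{h.c.},\quad
\tilde f=b^*e^{i\omega t}/\sqrt{|b|}.
\end{split}\label{probe}
\end{equation}
Taken separately, the qubits have $\lambda^2=\varepsilon^2|a|$ and
$\lambda^2=\varepsilon^2|b|$. For the pair,
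$\lambda^2\le2\varepsilon^2$, and the mean of $\sum D_j^2$ in
$|00\rangle$ is $\varepsilon^2$. Up to $O(\varepsilon^4)$, the Dyson
series gives
\begin{align*}
\rho_{10,10}&=\varepsilon^2\iint f^\dagger(t)K(t-t')f(t')\,dt\,dt',\\
\rho_{01,01}&=\varepsilon^2\iint
\tilde f^\dagger(t)K(t-t')\tilde f(t')\,dt\,dt',\\
\rho_{11,00}&=-\varepsilon^2\iint
\tilde f^\top(t)F(t-t')f(t')\,dt\,dt',
\end{align*}
and $\rho^{\pt}_{10,01}=\rho_{11,00}$.

Take the unit vector
$\phi=\sqrt{|a|}\,|10\rangle-\sqrt{|b|}\,|01\rangle$ and the operator
$W=1-2|\phi\rangle\langle\phi|$, whose norm is one. Then
\begin{equation}
\Tr W\rho^{\pt}=1+\varepsilon^2\ell\gamma_\ell+O(\varepsilon^4),\quad
\gamma_\ell=-2w^\dagger Q_\ell w. \label{wit}
\end{equation}
Here $Q_\ell$ is $Q(\omega)$ with the factor
$\max\{0,1-|\tau|/\ell\}$ inserted into the Fourier integrals. By
(iv), $\gamma_\ell\to\gamma_*$ as $\ell\to\infty$.

Now take any exact noise obeying (\ref{main}). The squared norm of the
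wave function of the pair is the product of those of the two qubits.
Each factor is a series $1+\varepsilon^2q+\dots$ in even powers, since
the sign of $\varepsilon$ is reversed by $|1\rangle\to-|1\rangle$.
Condition (\ref{conv}) allows us to average such series term by term.
Applied to each qubit separately, (\ref{main}) bounds the two values
of $\E q$ by $\gamma\ell|a|$ and $\gamma\ell|b|$. So for the pair
\begin{equation}
\E\|\Psi_\xi\|^2,\ \E\|\Psi_\eta\|^2\le
1+\varepsilon^2\ell\gamma+O(\varepsilon^4). \label{pair}
\end{equation}
Comparison of (\ref{wit}) and (\ref{pair}) through (\ref{neg}) gives
$\gamma\ge\gamma_\ell$ for every $\ell$. Thus $\gamma\ge\gamma_*$, and
the proof of (B) is complete.

For (C), fix $\ell$ with $\gamma_\ell\ge\gamma_*-\alpha$. Take $N$
pairs, and let the $k$th pair be coupled during
$(k-1)\ell<t'<k\ell$ by the shifted copy of (\ref{probe}). Thus
$t=N\ell$, $\varepsilon^2=\Theta/(N\ell)$ and $A\le2\Theta$. The pairs
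are correlated through the memory of the bath, but the noise of IV and
V lets us treat this exactly. Its wave functions are products over the
pairs, so
\begin{equation}
\Tr W^{\otimes N}\rho_D^{\pt}=\E\prod_{k=1}^NX_k, \label{X}
\end{equation}
where $X_k=\Tr W(|\Psi_{\xi,k}\rangle\langle\Psi_{\eta,k}|)^{\pt}$
refers to the $k$th pair.

The quantity $X_k$ is even in $\varepsilon$, because $W$ is invariant
under the above change of sign in both qubits. By (\ref{conv}), for
small $\varepsilon$,
\[
|X_k-1-\varepsilon^2q_k|\le\varepsilon^4U_k ,
\]
with integrable $q_k$ and $U_k$ that do not depend on $\varepsilon$.
By (\ref{wit}), $\E q_k=\ell\gamma_\ell$.

The noise is mixing: $u$ and $v$ have absolutely continuous spectra,
and the clusters form a homogeneous Poisson process with independent
marks. The sequence $(q_k,U_k)$ is therefore stationary and ergodic.
By Birkhoff's theorem, almost surely
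$\sum(X_k-1)\to\gamma_\ell\Theta$, the sum $\sum|X_k-1|$ stays
bounded, and $\max|X_k-1|\to0$. Hence
$\prod X_k\to e^{\gamma_\ell\Theta}$.

Moreover $|\prod X_k|\le\|\Psi_\xi\|\|\Psi_\eta\|$, whose second
moment is at most $e^{8\gamma\Theta}$ by (\ref{four}). The products
are thus uniformly integrable, and (\ref{X}) tends to
$e^{\gamma_\ell\Theta}$. With $\|W^{\otimes N}\|=1$ and (\ref{neg})
this proves (\ref{low}). The same reasoning applies with
$\|\Psi_{\xi,k}\|^2$ or $\|\Psi_{\eta,k}\|^2$ in place of $X_k$. Then
$\E q_k\le\ell(\gamma_*+\Delta)$ by (\ref{pair}), and the
Cauchy--Schwarz inequality gives (\ref{up}).

Several consequences follow. Since $A\le2\Theta$, weights and noises
fitted to the system could reduce the worst-case rate per unit of $A$
by at most a factor of two. In the other direction, (\ref{main}) and
(\ref{neg}) show that a common Gaussian bath creates logarithmic
negativity at most $\gamma_*A$, at any coupling.

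Next, a single true noise, $\eta=\xi$, would give
$\E\|\Psi\|^2=1$ and hence $\gamma_*=0$. Then $Q\ge0$, so $Q$
annihilates all columns $(a,-a)$. This means $K=F^*$, that is, $K$ is
real. Two wave functions are thus needed whenever the bath has a
linear response.

Finally, the order of the exponent in (\ref{sure}) is optimal. Let
``B'' be one spin with $H_b=0$ and the Pauli matrices as $B_j$. A qubit
coupled through $\lambda/\sqrt3$ times its own Pauli matrices swaps
states with this spin in the time $\sqrt3\pi/(4\lambda)$. Two swaps
carry one half of a local Bell pair from the first part of ``D'' to
the second. After $N$ repetitions (\ref{neg}) gives
$\mathcal C\ge2^N$, with $N=2\lambda t/(\sqrt3\pi)$.

{\bf VII.} As an illustration take one coupling operator. Introduce
the symmetrized spectrum and the susceptibility,
\begin{align*}
s(\omega)&=\int\mathrm{Re}\,K(\tau)\,e^{i\omega\tau}d\tau,\\
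\chi'+i\chi''=\chi(\omega)&=
-2\int_0^\infty\mathrm{Im}\,K(\tau)\,e^{i\omega\tau}d\tau .
\end{align*}
Then $S(\pm\omega)=s\pm\chi''$ and $\Phi=s-i\chi'$. By (\ref{gam}),
$p=g/2$ is the least number such that
\[
(s+\chi''+p)|a|^2+(s-\chi''+p)|b|^2\ge2(|\Phi|-p)|a||b|
\]
for all $a,b$. It solves $(s+p)^2-\chi''^2=(|\Phi|-p)^2$. Therefore
\begin{equation}
\gamma_*=\max_\omega\,
\frac{|\chi(\omega)|^2}
{s(\omega)+\sqrt{s(\omega)^2+\chi'(\omega)^2}}\,, \label{one}
\end{equation}
where $0/0$ is read as zero. The response of the bath makes the norm
grow, and its fluctuations suppress the growth. At temperature $T$ one
has $s=\chi''\coth(\omega/2T)$.

For instance, let the bath be a damped harmonic mode, with
$\chi=\chi_0\Omega^2/(\Omega^2-\omega^2-i\Gamma\omega)$. Then
\begin{equation}
g\le\frac{|\chi|^2}{2s}=\frac{\chi_0\Omega^2}{2\Gamma\omega}
\tanh\frac{\omega}{2T}\le\frac{\chi_0\Omega^2}{4\Gamma T},
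\end{equation}
and the ratio of $g(0)$ to the last expression tends to one as
$T\to\infty$. Let this mode shift the potential of one site of a
conducting channel, which is the scattering geometry of \cite{k05}.
There $D$ is a projector, so that
\[
\E\|\Psi_\xi(t)\|^2\le\exp[\chi_0\Omega^2t/(4\Gamma T)].
\]
This holds for any bandwidth and any $\chi_0$, without the Born
approximation.

Let us compare with the optimized noise of Schmitz and Stockburger
\cite{ss}, which minimizes the power of the imaginary parts. For any
exact stationary Gaussian noise, a weakly coupled qubit tuned to
$\omega$ gains norm at a rate equal, per unit of $A$, to the excess of
the spectrum of $\E\xi^*\xi$ over $S(\omega)$. For the noise
(\ref{uv}) this excess is $g$. The spectra given in \cite{ss}, applied
to the same $\chi$, yield at one of the frequencies $\pm\omega$ the
excess
\[
\frac{s(\varrho-1)^2}{2\varrho}+\frac{|\chi|^2}{2s\varrho}
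+\Big(1-\frac1\varrho\Big)|\chi''|,
\]
where $\varrho=(1+4|\chi|^2/s^2)^{1/2}$. For the damped mode at $T=0$
and $\omega=\Omega$ we have $|\chi|=\chi''=s$. Their excess is then
$\sqrt5\,s/2$, while $g=s/2$. At $T=0$
\[
g(\omega)=\frac{\chi_0\Omega^2}
{|\Omega^2-\omega^2-i\Gamma\omega|+\Gamma|\omega|},
\]
so $\gamma_*/g(\Omega)\to1$ as $\Gamma/\Omega\to0$. For a narrow
resonance the worst-case exponent is thus lowered by a factor that is
asymptotically at least $\sqrt5$.

{\bf VIII.} We have shown that the formal average of \cite{k05} can be
replaced by a true expectation for a general bath. For baths with
decaying correlations the least growth rate of the mean square norm is
(\ref{gam}). It depends on the pair correlator only, and it is matched
by the entanglement which the bath can create.

Three limitations should be kept in mind. For non-Gaussian baths the
sharp rate is established at weak coupling, and at strong coupling we
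have only (A). Sharpness is proved for the second moment of the norm,
not for the fourth moment (\ref{four}). The lower bounds concern
c-number noises and, more generally, the product representations
(\ref{prod}). They do not restrict equations with functional
derivatives \cite{ds} or schemes that resum the average using a finite
memory time \cite{st16}.

\end{document}
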